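\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}{Remark}
}

\begin{document}
\title{Symmetries and conservation laws of all orders for Benjamin--Bona--Mahony--Burgers equations with arbitrary time dependent nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The class of equations $u_t+A(t,u)u_x+k(t)u_{xx}+h(t)u_{txx}=0$ with $hA_u\neq0$ is shown to be normalized, and its group classification is obtained.
With no restriction on order, it is proved that every generalized symmetry of such an equation is equivalent to a Lie symmetry, and that every cosymmetry is equivalent to a conservation-law characteristic of order at most two.
All local conservation laws are classified. Their space is at most four-dimensional, and this bound is attained by a single equation up to equivalence.
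The results settle two open problems for variable-coefficient BBM and BBM--Burgers equations and reveal a case missing from the known list of conservation laws.
\end{abstract}

\section{Introduction}

The Benjamin--Bona--Mahony (BBM) equation
\[
u_t+u_x+uu_x-u_{txx}=0
\]
is a standard model of long waves of small amplitude~\cite{BBM}.
Olver~\cite{Olver1979} and then, in full generality, Duzhin and Tsujishita~\cite{DT} proved that it has only three independent conservation laws.
The equation is not of evolution type, so its symmetries and conserved currents may involve derivatives of any order in~$t$ as well as in~$x$.
This is the main difficulty in proving that a list of such objects is complete.

Vaneeva, Popovych and Sophocleous~\cite{VPS2015} classified the Lie symmetries of the equations
\begin{equation}\label{old}
u_t+f(t)u_x+g(t)uu_x+k(t)u_{xx}+h(t)u_{txx}=0,\quad gh\neq0,
\end{equation}
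with $k=0$.
They also listed low-order conservation laws and announced that there are no others, deferring the proof of the order bound.
The BBM--Burgers case $k\ne0$ was considered in~\cite{MK}.
Its group classification was completed by Vaneeva, Po\v sta and Sophocleous~\cite{VPS2017}, who posed the classification of its conservation laws as a problem.
For constant-coefficient equations with more general nonlinearities, Lie symmetries and low-order conservation laws were studied in~\cite{BG,BGR}.
Descriptions covering all orders are known for several non-integrable evolution equations~\cite{Vodova,Vasicek}, but we know of none for class~\eqref{old}.

We solve these problems for the much wider class
\begin{equation}\label{class}
L:=u_t+A(t,u)u_x+k(t)u_{xx}+h(t)u_{txx}=0,\quad hA_u\neq0,
\end{equation}
and extend the symmetry classification from Lie symmetries to all generalized symmetries.
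All functions are smooth, and the consideration is local, so domains may be shrunk when necessary.
The phrase ``on solutions'' means modulo the equation and its differential consequences.

The equivalence groupoid of class~\eqref{class} is computed in Section~2 and is used for the group classification in Section~3.
Section~4 contains the central result, the absence of higher symmetries.
In Section~5 we find all cosymmetries and local conservation laws.

\section{Admissible transformations}

A class is \emph{normalized} in the usual sense if its usual equivalence group induces all point transformations between its members~\cite{PKE}.
Kingston and Sophocleous~\cite{KS} proved that a point transformation between two equations expressing $u_{txx}$ in terms of $t$, $x$ and derivatives of order at most two must have the form
\[
\tilde t=T(t),\quad \tilde x=X(x),\quad \tilde u=U(t,x,u),\qquad T_tX_xU_u\ne0.
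\]
Let such a transformation connect equations $L=0$ and $\tilde L=0$ from class~\eqref{class}.
The coefficients of $u_{txx}$ show that $\tilde L=\tilde hU_uL/(hT_tX_x^2)$.
The coefficients of $u_tu_{xx}$ and $u_{tx}$ in this identity give
\[
U_{uu}=0,\qquad U_{xu}=\omega U_u,\quad\mbox{where}\quad \omega=X_{xx}/(2X_x).
\]
Hence $\tilde u_{\tilde x\tilde x}-X_x^{-2}U_uu_{xx}$ is a function of $(t,x,u)$ that is affine in~$u$.
Regard $V=U_x$ as a function of $(t,x,\tilde u)$, so that $V_{\tilde u}=\omega$.
The coefficient of $u_x$ and the terms without derivatives of~$u$ yield
\[
X_x\tilde A(T,U)=\frac{\tilde hA}{hT_t},\qquad (V\tilde A)_{\tilde u\tilde u}=0.
\]
The $x$-derivative of the first relation is $2\omega\tilde A+V\tilde A_{\tilde u}=0$, that is, $(V\tilde A)_{\tilde u}=-\omega\tilde A$.
The second relation then becomes $\omega\tilde A_{\tilde u}=0$.
Thus $\omega=0$ and $V=0$.
The terms without derivatives now reduce to $U_t=0$, and the coefficients of $u_t$ and $u_{xx}$ determine $\tilde h$ and~$\tilde k$.
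We arrive at the following statement.

\begin{theorem}\label{ThG}
Class~\eqref{class} is normalized in the usual sense, and its equivalence group $G^\sim$ is given by
\[
\tilde t=T(t),\quad \tilde x=\delta_1x+\delta_2,\quad \tilde u=\delta_3u+\delta_4,\quad
\tilde A=\frac{\delta_1}{T_t}A,\quad \tilde k=\frac{\delta_1^2}{T_t}k,\quad \tilde h=\delta_1^2h,
\]
where the function $T$ and the constants $\delta_j$ satisfy $\delta_1\delta_3T_t\neq0$.
\end{theorem}

\section{Lie symmetries}

By Theorem~\ref{ThG}, the maximal Lie invariance algebra $\mathfrak g$ of equation~\eqref{class} consists of the vector fields
$\tau(t)\partial_t+(c_1x+c_0)\partial_x+(c_2u+c_3)\partial_u$, with constants $c_i$, whose flows preserve $h$, $k$ and~$A$.
This gives the classifying equations
\begin{equation}\label{cl}
\tau h_t=2c_1h,\quad (\tau k)_t=2c_1k,\quad (\tau A)_t+(c_2u+c_3)A_u=c_1A.
\end{equation}
So $\mathfrak g$ is spanned by $\partial_x$ and the subalgebra $\mathfrak s$ defined by $c_0=0$.

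The elements of $\mathfrak s$ with $c_1=c_2=c_3=0$ satisfy $(\tau A_u)_t=0$.
They form an ideal of dimension at most one with solvable quotient, and hence $\mathfrak s$ is finite-dimensional and solvable.
If $\tau$ vanishes on an interval, then \eqref{cl} gives $c_1=c_2=c_3=0$ and $\tau\equiv0$.
Thus $\mathfrak s$ projects isomorphically onto an algebra of vector fields on the $t$-line.
By Lie's theorem, a nonzero finite-dimensional solvable algebra on the line is equivalent, near a generic point, to $\langle\partial_t\rangle$ or $\langle\partial_t,t\partial_t\rangle$.
The required change of $t$ belongs to~$G^\sim$.

If $\dim\mathfrak s=1$, we set $\tau=1$.
Affine changes of $t$ and $u$ reduce $(c_2,c_3)$ to exactly one of the pairs $(0,0)$, $(0,1)$ and $(1,0)$.
Integrating~\eqref{cl} with $c_1=\rho$ gives Cases~1--3 of Table~\ref{T1}.

If $\dim\mathfrak s=2$, take the basis elements $\Gamma_1$ and $\Gamma_2$ with $\tau=1$ and $\tau=t$.
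The relation $[\Gamma_1,\Gamma_2]=\Gamma_1$ forces $\Gamma_1=\partial_t+\delta\partial_u$, where $\delta\in\{0,1\}$ after scaling~$u$.
Hence $h$ and $k$ are constants and $A=\varphi(u-\delta t)$.
Equations~\eqref{cl} for $\Gamma_2$ imply $c_1=0$ and $k=0$.
For $\delta=0$ it remains to solve $(c_2u+c_3)A_u=-A$, which gives Case~4 if $c_2\ne0$ and Case~5 if $c_2=0$.
For $\delta=1$ the commutation relation requires $c_2=1$, and a shift of $u$ makes $c_3=0$. This gives Case~6.

\begin{theorem}\label{ThLie}
An equation from class~\eqref{class} has $\mathfrak g=\langle\partial_x\rangle$ unless it is $G^\sim$-equivalent to an equation from Table~\ref{T1}.
\end{theorem}

\begin{table}[ht]
\caption{\label{T1}Lie symmetry extensions in class~\eqref{class} modulo $G^\sim$.}
\begin{center}
\begin{tabular}{ccccl}
\br
no.&$A$&$h$&$k$&\hfil Basis of $\mathfrak g$\\
\mr
1&$e^{\rho t}\varphi(u)$&$\varepsilon e^{2\rho t}$&$\kappa e^{2\rho t}$&$\partial_x,\ \partial_t+\rho x\partial_x$\\
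2&$e^{\rho t}\varphi(u-t)$&$\varepsilon e^{2\rho t}$&$\kappa e^{2\rho t}$&$\partial_x,\ \partial_t+\rho x\partial_x+\partial_u$\\
3&$e^{\rho t}\varphi(e^{-t}u)$&$\varepsilon e^{2\rho t}$&$\kappa e^{2\rho t}$&$\partial_x,\ \partial_t+\rho x\partial_x+u\partial_u$\\
4&$u^n$&$\varepsilon$&$0$&$\partial_x,\ \partial_t,\ nt\partial_t-u\partial_u$\\
5&$e^u$&$\varepsilon$&$0$&$\partial_x,\ \partial_t,\ t\partial_t-\partial_u$\\
6&$\nu/(u-t)$&$\varepsilon$&$0$&$\partial_x,\ \partial_t+\partial_u,\ t\partial_t+u\partial_u$\\
\br
\end{tabular}
\\[1ex]
\parbox{145mm}{The function $\varphi$ has nonzero derivative, $\varepsilon=\pm1$, and $\rho$, $\kappa$, $n$, $\nu$ are constants with $n\nu\neq0$. Equations equivalent to those of Cases~4--6 are excluded from Cases~1--3.}
\end{center}
\end{table}

\section{Mapping to a related class and generalized symmetries}

Let $E(t)\ne0$ satisfy $hE_t+kE=0$.
The substitution $u=E\bar u$ maps~\eqref{class}, after dropping the bar, to
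\begin{equation}\label{nf}
u_{txx}=a(t)u_t+b(t)u+B(t,u)u_x,\quad aB_u\neq0,
\end{equation}
where $a=-1/h$, $b=k/h^2$ and $B=-A(t,Eu)/h$.
Put $c=b-a_t$ and fix $W(t,u)$ with $W_u=B$.
The total derivative $D_x$ is denoted by $D$ or by a prime, and $H=D^2-a$.

As coordinates on the infinite prolongation of~\eqref{nf} we take $t$, $x$ and
\[
v_j=D_t^ju,\quad w_j=D_t^ju_x,\quad m_j=D^j(u_{xx}-au),\qquad j\geqslant0.
\]
We write $u$ for $v_0$ and $w$ for $w_0$. Then
\[
w'=au+m_0,\qquad w_{j+1}'=D_t^{j}(av_1+bu+Bw),\qquad D_tm_j=D^j(cu+Bw).
\]
Each function below depends on finitely many coordinates.
Let $\mathcal F_n$ be the set of functions free of $v_j$ and $w_j$ with $j>n$.
It is $D$-invariant, and for $Y\in\mathcal F_n$ with $n\geqslant1$
\begin{equation}\label{top}
(Y')_{w_n}=(Y_{w_n})'+Y_{v_n},\qquad (Y')_{v_n}=(Y_{v_n})'+aY_{w_n}.
\end{equation}
For $\mathcal F_1$ we also use the coordinates $t$, $x$, $u_i=D^iu$ ($i\geqslant0$), $v=v_1$ and $z=w_1-W$, in which
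\[
v'=z+W,\qquad z'=av+bu.
\]

Two observations will be used repeatedly.

(O1) If $u_s$ is the highest of the $u_i$ involved in $Y\in\mathcal F_1$, then $D^lY$ with $l\geqslant1$ is affine in $u_{s+l}$ with the coefficient~$Y_{u_s}$.
So if a monic polynomial in $D$ of degree $l$ maps $Y$ to a function free of all $u_i$ with $i\geqslant l$, then $Y=Y(t,x,v,z)$.
For $Y\in\mathcal F_0$ this means $Y=Y(t,x)$.

(O2) Let $\Delta$ be $D$ or $D_t$, let $\Delta Y=0$, and let $Y_I\ne0$ for a coordinate~$I$.
Suppose that the $\Delta$-images of all arguments of $Y$ are independent of~$I$.
Write a level set of $Y$ as $I=Z$ with $Z_I=0$.
The function $\Delta(I-Z)$ vanishes on this set and does not depend on~$I$. Hence $\Delta(I-Z)=0$ identically.
This is a smooth analogue of the Kolchin--Ostrowski argument~\cite{Kolchin}.

Put $\mu=\sqrt{a(t)}$, which may be imaginary.
We say that a (possibly complex-valued) function is of \emph{even type} if it is a finite sum of terms $x^ie^{2j\mu x}Y^{ij}$ with $i\in\mathbb N_0$, $j\in\mathbb Z$ and $\partial_xY^{ij}=0$.
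Equivalently, it is annihilated by a product of operators $\partial_x-2j\mu$, where $\partial_x$ is the explicit partial derivative.
A nonzero solution of $y_{xx}=ay$ is not of even type, whereas a product of two solutions is.

\begin{lemma}\label{L1}
Suppose that, on every open set, the kernel of $D$ in $\mathcal F_n$ consists of functions of~$t$.
Let $Y\in\mathcal F_n$, and let a product of operators $D-2j\mu$, $j\in\mathbb Z$, map $Y$ to a function of even type from $\mathcal F_s$, $s\geqslant0$.
Then $Y$ is of even type and belongs to~$\mathcal F_s$.
\end{lemma}

\begin{proof}
Since $D-2j\mu=e^{2j\mu x}\circ D\circ e^{-2j\mu x}$, it suffices to treat the single operator~$D$.
Let a product $\Pi$ of operators $\partial_x-2j\mu$ annihilate~$Y'$.
It commutes with~$D$, so $\Pi Y$ is a function of~$t$ and $\partial_x\Pi Y=0$. Thus $Y$ is of even type.

Assume that $Y\in\mathcal F_r$ with $s<r\leqslant n$.
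By~\eqref{top}, $q=Y_{w_r}$ satisfies $q'=-Y_{v_r}$ and $q''=aq$.
The functions $e^{\mp\mu x}(q'\pm\mu q)$ lie in the kernel of~$D$, whence $q=q_+(t)e^{\mu x}+q_-(t)e^{-\mu x}$.
But $q$ is of even type. Therefore $q=0$, $Y_{v_r}=0$ and $Y\in\mathcal F_{r-1}$.
\end{proof}

\begin{lemma}\label{L2}
The hypothesis of Lemma~\ref{L1} on the kernel of $D$ holds for all~$n$.
\end{lemma}

\begin{proof}
Let $Y'=0$. If $Y\in\mathcal F_1$, then $Y=Y(t,x,v,z)$ by~(O1), and
\[
Y_x+(z+W)Y_v+(av+bu)Y_z=0.
\]
Applying $\partial_u^2$ gives $Y_v=0$. Applying $\partial_v$ then gives $Y_z=0$, and so $Y_x=0$.

Let $n\geqslant2$, let the claim hold for $n-1$, and suppose that $Y\in\mathcal F_n\setminus\mathcal F_{n-1}$.
Take a real fundamental system $y_1(t,x)$, $y_2(t,x)$ of $y_{xx}=ay$ and replace $v_n$, $w_n$ by the coordinates $I_i=y_iw_n-y_i'v_n$.
Then $I_i'=y_i(w_n'-av_n)\in\mathcal F_{n-1}$, so $\partial_{I_i}$ commutes with $D$ on~$\mathcal F_n$.
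We may assume $Y_{I_1}\ne0$.
By~(O2), the kernel contains a function $I_1-Z$ with $Z_{I_1}=0$, and hence it contains~$Z_{I_2}$.
If $Z_{I_2I_2}\equiv0$, then $Z_{I_2}$ is a function of $t$ by the induction hypothesis.
Otherwise (O2) applied to $Z_{I_2}$ gives a kernel element $I_2-\tilde Z$ with $\tilde Z\in\mathcal F_{n-1}$.
In either case the kernel contains a function
\[
yw_n-y'v_n+Y^0,\qquad Y^0\in\mathcal F_{n-1},
\]
where $y(t,x)$ is a nonzero solution of $y''=ay$.

With $b_n=b+(n-1)a_t$ we have $w_n'-av_n-Bw_{n-1}-(B'+b_n)v_{n-1}\in\mathcal F_{n-2}$.
Differentiate the identity $y(w_n'-av_n)+(Y^0)'=0$ with respect to $w_{n-1}$ and~$v_{n-1}$.
For $p=Y^0_{v_{n-1}}$ and $q=Y^0_{w_{n-1}}$ we get
\[
q'+p+yB=0,\qquad p'+aq+y(B'+b_n)=0.
\]
It follows that $q''-aq=b_ny-y'B$, and so
\[
\big(y'q'-ayq-\tfrac12b_ny^2\big)'=-(y')^2B.
\]
The right hand side is of even type and lies in~$\mathcal F_0$.
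By Lemma~\ref{L1} for $n-1$ and~(O1), the expression in parentheses depends only on $t$ and~$x$.
Then $(y')^2B_u=0$, whence $y'=0$ and $ay=0$, a contradiction.
\end{proof}

Let $\mathcal M_s$ denote the set of functions of $t,x,m_0,\dots,m_s$.

\begin{lemma}\label{L3}
If $Y\in\mathcal M_s$ and $D_tY$ is free of all $m_i$, then $Y=\kappa(x)m_0+Y^0(t,x)$.
If moreover $D_tY=0$, then $Y=Y(x)$.
\end{lemma}

\begin{proof}
For $Y$ of the stated form,
\begin{equation}\label{im}
D_tY=\kappa(cu+Bw)+Y^0_t,
\end{equation}
so the second claim follows from the first.
For $s=0$, splitting the $m_0$-derivative of $D_tY=Y_t+(cu+Bw)Y_{m_0}$ with respect to $w$ gives $Y_{m_0m_0}=Y_{tm_0}=0$, as required.

Let $s\geqslant1$ and let the lemma hold for $s-1$.
Differentiating $D_tY$ with respect to $m_s$ and $m_{s-1}$ gives
\[
D_tY_{m_s}=0,\qquad D_tY_{m_{s-1}}=-BY_{m_s}.
\]
Suppose first that $Y_{m_s}=\rho(x)$. Then $Y_{m_{s-1}}\in\mathcal M_{s-1}$, so $-\rho B$ has the form~\eqref{im}.
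This forces $\kappa=0$ and $\rho B_u=0$, that is, $\rho=0$.

Now let $Y$ be general. If $Y_{m_sm_s}\ne0$ somewhere, then (O2) applied to $Y_{m_s}$ gives a function $m_s-Z$, $Z\in\mathcal M_{s-1}$, annihilated by~$D_t$. We have just shown that this is impossible.
Hence $Y_{m_s}\in\mathcal M_{s-1}$. By the induction hypothesis it is a function of~$x$, and therefore it vanishes.
\end{proof}

The next assertion covers symmetries and cosymmetries at once.
Its proof starts from the leading terms of the linearization, as in the formal symmetry approach~\cite{MSS}.

\begin{proposition}\label{P}
Let $\hat b(t)$ be arbitrary, and let a function $Q$ of any order satisfy
\begin{equation}\label{det}
HD_tQ=(BQ)'+\hat bQ
\end{equation}
on solutions of~\eqref{nf}. Then, for some constants $c_0$, $c_1$ and~$c_2$,
\[
Q=\tau(t)u_t+(c_1x+c_0)u_x+c_2u+\zeta(t,x),\qquad 2ac_1+(b-\hat b+a_t)\tau=0.
\]
\end{proposition}

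\begin{proof}
For an operator $R=p+qD$ put $R^+=R+2q'$, $\pi R=2p-q'$ and
\begin{gather*}
\Lambda R:=H\circ R-R^+\circ H=p''+2aq'+(q''+2p')D,\\
\Xi R:=R^+\circ D\circ B-D\circ B\circ R=qB''+2q'B'-p'B+(qB)'D.
\end{gather*}
With $\mathcal P=D^3-4aD=D(D-2\mu)(D+2\mu)$ we have
\begin{equation}\label{pi}
\pi\Lambda R=-\mathcal Pq,\qquad \pi\Xi R=qB''+2q'B'-(q''+2p')B.
\end{equation}
Let $\mathcal E$ be the set of functions of $(t,x)$ of even type.

{\it Step 1. Leading terms.}
Take $n\geqslant1$ with $Q\in\mathcal F_n$.
Put $R_j=Q_{v_j}+Q_{w_j}D$, and define $\bar R_j$ in the same way for $D_tQ$.
For $j\geqslant1$ we have $\bar R_j=R_{j-1}+\dot R_j$, where the dot means $D_t$ applied to the coefficients. In particular, $\bar R_{n+1}=R_n$.

Total derivatives act on differential forms as Lie derivatives.
We work modulo the $D$-invariant span of ${\rm d}t$, ${\rm d}x$, ${\rm d}u$, ${\rm d}w$ and all~${\rm d}m_i$.
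The forms $\theta_j={\rm d}v_j$ and $D\theta_j={\rm d}w_j$ with $j\geqslant1$ remain independent.
The differentials of~\eqref{det} and of the $t$-derivatives of~\eqref{nf} are
\begin{gather}
\sum_{j=1}^{n+1}\big(\Lambda\bar R_j+\bar R_j^+\circ H\big)\theta_j\equiv\sum_{j=1}^n(D\circ B+\hat b)R_j\theta_j,\label{forms}\\
H\theta_{j+1}\equiv(D\circ B+b+ja_t)\theta_j+\big(jD\circ\dot B+jb_t+\tbinom j2a_{tt}\big)\theta_{j-1}+\cdots,\nonumber
\end{gather}
where the omitted terms involve only $\theta_i$ and $D\theta_i$ with $i<j-1$.
Collecting in~\eqref{forms} the operators that act on $\theta_{n+1}$ and on~$\theta_n$, both of which are of order at most one, we obtain
\begin{equation}\label{two}
\Lambda R_n=0,\qquad \Lambda\bar R_n+\Xi R_n+(b+na_t)R_n^+-\hat bR_n=0.
\end{equation}
Write $R_n=p+qD$ and $\bar R_n=\bar p+\bar qD$.
The first equation gives $\mathcal Pq=0$ and $2p'=-q''$, so $p,q\in\mathcal E$ by Lemma~\ref{L1} and~(O1).
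Applying $\pi$ to the second gives $\mathcal P\bar q-qB''-2q'B'\in\mathcal E$.
In the same way we get $\bar q\in\mathcal E$, and then the coefficient of $u_{xx}$ yields $qB_u=0$.
Hence $q=0$, $R_n=\tau(t)$, and \eqref{two} reduces to
\begin{equation}\label{sub}
\bar q''+2\bar p'=0,\qquad \bar p''+2a\bar q'=-(b-\hat b+na_t)\tau.
\end{equation}
Consequently $\bar p\in\mathcal E$ as well, and $R_{n-1}=\bar p-\tau_t+\bar qD$.

{\it Step 2. Bound for $t$-derivatives.}
Suppose that $n\geqslant2$ and $\tau\neq0$.
The terms of~\eqref{forms} with $\theta_{n-1}$ show that the first-order operator
$\Lambda\bar R_{n-1}+\Xi\bar R_n+D\circ(n\tau\dot B+\tau_tB)$
has coefficients in~$\mathcal E$.
Let $Y$ be the coefficient of $D$ in~$\bar R_{n-1}$. By~\eqref{pi} and~\eqref{sub},
\begin{equation}\label{third}
\mathcal PY=n\tau\dot B'+\bar qB''+(2\bar q'+\tau_t)B'+Y^0,\qquad Y^0\in\mathcal E.
\end{equation}
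Lemma~\ref{L1} gives $Y\in\mathcal F_1$. We pass to the coordinates $t,x,u_i,v,z$, in which
\[
\dot B'=(B_{tu}+B_{uu}v)u_x+B_u(z+W).
\]
By~(O1), $Y=Y(t,x,v,z)$, and the coefficient of $u_{xx}$ in~\eqref{third} is
\begin{equation}\label{a1}
(Y')_u=BY_v+bY_z=\bar qB_u.
\end{equation}
So $Z=Y'-\bar qB$ also depends only on $(t,x,v,z)$.
Substituting $\mathcal PY=(D^2-4a)(Z+\bar qB)$ into~\eqref{third} and taking the coefficient of~$u_x$, we get
\begin{equation}\label{a2}
BZ_v+bZ_z=n\tau(B_{tu}+B_{uu}v)+\tau_tB_u.
\end{equation}
The $u$-derivatives of~\eqref{a1} and~\eqref{a2} show that $Y_{vv}=Y_{vz}=0$ and $Z_{vz}=0$.
Then $Z_v=Y_{xv}+aY_z$, whence $Y_{zz}=0$.
Thus $Y$ and $Z$ are affine in $(v,z)$.
Now the $v$-derivative of~\eqref{a2} gives $B_{uu}=0$, and the $u$-derivative of~\eqref{a1} gives $Y_v=0$.
With $y(t,x)=Y_z$, the terms of~\eqref{third} containing $v$ or $z$ are
\[
(y''-ay)'z+3a(y''-ay)v=n\tau B_uz.
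\]
The coefficient of $v$ gives $y''=ay$, and then $n\tau B_u=0$, a contradiction.
Hence $R_n=0$ whenever $n\geqslant2$, which means that $Q\in\mathcal F_1$.

{\it Step 3. Bound for $x$-derivatives.}
By Step~1 with $n=1$,
\[
Q=\tau(t)v_1+Q^0,\qquad Q^0=\xi(t,x)w+\eta(t,x)u+P,
\]
where $P\in\mathcal M_r$ for some $r$, and
\begin{equation}\label{xe}
\xi''+2\eta'=0,\qquad \eta''+2a\xi'=(\hat c-b)\tau,\qquad \hat c:=\hat b-a_t.
\end{equation}
Therefore $HQ=\tau(\hat cu+Bw)+S$ with $S=HP+(\eta+2\xi')m_0+\xi m_1\in\mathcal M_{r+2}$.
Equation~\eqref{det} is equivalent to $D_tHQ=(BQ)'+\hat cQ$. In it the terms with $v_1$ and $w_1$ cancel, leaving
\begin{equation}\label{red}
D_tS+(\tau\hat c)_tu+(\tau B)_tw=(BQ^0)'+\hat cQ^0.
\end{equation}

Suppose that $\rho=P_{m_r}\ne0$ with $r\geqslant0$. Then $S_{m_{r+2}}=\rho$.
Each $D_tm_i$ is a polynomial in $w$ of degree at most $i+1$, and its coefficient of $w^{i+1}$ is $\partial_u^iB$.
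The right hand side of~\eqref{red} is at most quadratic in~$w$.
So the coefficient of $w^{r+3}$ gives $\partial_u^{r+2}B=0$, and $B$ is a polynomial in~$u$.

On the other hand, the $m_{r+2}$-derivative of~\eqref{red} is $D_t\rho=0$, so $\rho=\rho(x)$ by Lemma~\ref{L3}.
Put $\sigma=P_{m_{r-1}}$ if $r\geqslant1$ and $\sigma=\xi$ if $r=0$. Then $S_{m_{r+1}}=\sigma+2\rho'$, and the $m_r$-derivative of~\eqref{red} reads
\[
D_tS_{m_r}+(\sigma+2\rho')B+\rho\big(c+(r+3)B'\big)=\rho B'+(\sigma+\rho')B+\hat c\rho.
\]
That is, $D_tS_{m_r}=-(r+2)\rho B_uw-\rho'B+(\hat c-c)\rho$.
By Lemma~\ref{L3} this expression has the form~\eqref{im}, and so $(r+2)\rho B_u=-\kappa(x)B$.
No nonconstant polynomial in $u$ satisfies this equation.
Hence $P=\zeta(t,x)$.

{\it Step 4. Remaining coefficients.}
The coefficients of $m_1$ and $m_0$ in~\eqref{red} now give $\xi_t=\eta_t=0$.
The coefficient of $w$ gives
\[
(\tau B)_t+\xi'B+(c-\hat c)\xi=(\eta u+\zeta)B_u,
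\]
and the other terms show that $(\eta'u+\zeta')B$ is affine in~$u$.
Applying $\partial_x\partial_u$ to the former condition and $\partial_u^2$ to the latter, we obtain
\[
(\xi''-\eta')B_u=(\eta'u+\zeta')B_{uu}=-2\eta'B_u.
\]
Thus $\xi''+\eta'=0$. Together with~\eqref{xe}, this gives $\xi''=\eta'=0$ and the stated relation between $c_1$ and~$\tau$.
\end{proof}

For $\hat b=b$, equation~\eqref{det} is the determining equation for characteristics of generalized symmetries of~\eqref{nf}.
Every $Q$ in Proposition~\ref{P} is the characteristic of a vector field on the space of $(t,x,u)$.
Recall that two generalized symmetries are equivalent if their characteristics agree on solutions.
Returning to class~\eqref{class}, we obtain the main result.

\begin{theorem}\label{ThSym}
Every generalized symmetry of an equation from class~\eqref{class} is equivalent to a Lie symmetry.
Thus Theorem~\ref{ThLie} classifies the generalized symmetries of all orders, and their algebra is at most three-dimensional.
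\end{theorem}

\section{Conservation laws}

A conservation law is a pair $(F,G)$ of differential functions with $D_tF+D_xG=0$ on solutions, taken modulo trivial pairs.
A differential function $\lambda$ is a \emph{characteristic} if $\lambda L$ is a total divergence.
It is a \emph{cosymmetry} if $\ell_L^*\lambda=0$ on solutions, where $\ell_L^*$ is the adjoint of the linearization of~$L$.
Each characteristic is a cosymmetry.
A linear change of the independent variables brings~\eqref{class} to Kovalevskaya form.
Hence its conservation laws correspond bijectively to its characteristics restricted to solutions~\cite{MA}, \cite[Section~4.3]{Olver1993}.

A cosymmetry $\gamma$ of~\eqref{nf} satisfies $HD_t\gamma=B\gamma'+(a_t-b)\gamma$.
So $Q=\gamma'$ solves~\eqref{det} with $\hat b=a_t-b$.
This imitates the passage from cosymmetries to symmetries for Hamiltonian equations, cf.~\cite{Vodova}, although no Hamiltonian structure is needed here.
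Proposition~\ref{P} gives $ac_1+b\tau=0$ and, with $\xi=c_1x+c_0$,
\[
(\gamma-\tau z/a-\xi u)'=c_2u+\zeta(t,x).
\]
Subtracting an $x$-antiderivative of $\zeta$ and using Lemma~\ref{L1} and~(O1), we see that $\gamma-\tau z/a-\xi u$ is a function of $(t,x)$.

We return to the variables of~\eqref{class}. Fix $\Phi(t,u)$ and $\Psi(t,u)$ with $\Phi_u=A$ and $\Psi_u=\Phi$, and put
\[
J=hu_{tx}+ku_x+\Phi,\qquad \beta=\frac1{hE^2},\quad\mbox{so that}\quad L=u_t+D_xJ,\qquad (h\beta)_t=2k\beta.
\]
For a suitable choice of $W$ we have $z=J/(hE)$, and the cosymmetries of~\eqref{class} are $\lambda=\gamma/(hE)$.
With $\alpha=-\tau\beta$, each of them therefore has the form
\begin{equation}\label{lam}
\lambda=\alpha(t)J+\beta\xi u+\chi(t,x),\qquad \xi=c_1x+c_0,\qquad \alpha k+c_1\beta h=0.
\end{equation}
Since $c_0$ and $c_1$ can be rescaled, $\beta$ may be any fixed nonzero solution of $(h\beta)_t=2k\beta$.

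For any $\lambda$ of the form~\eqref{lam}, direct differentiation gives the identity $D_tF+D_xG=\lambda L+\Theta$, where
\begin{gather*}
F=\alpha\Psi+\tfrac12\beta\xi(u^2-hu_x^2)+(\chi+h\chi_{xx})u,\\
G=\tfrac12\alpha(J^2+hu_t^2)+\beta\xi(uJ-\Psi)-c_1\beta\big(huu_t+\tfrac12ku^2\big)+\chi J-\chi_x(hu_t+ku),\\
\Theta=(\alpha\Psi)_t+\tfrac12\beta_t\xi u^2+c_1\beta(u\Phi-\Psi)+\chi_x\Phi+\big(\chi_t+(h\chi_{xx})_t-k\chi_{xx}\big)u.
\end{gather*}
The Euler operator maps this identity to $\ell_L^*\lambda+\ell_\lambda^*L+\Theta_u=0$.
Since $\Theta$ depends only on $(t,x,u)$, the function $\lambda$ is a cosymmetry if and only if $\Theta_u=0$. In that case $\lambda L$ is a total divergence.
We have proved the following.

\begin{theorem}\label{ThCos}
Up to terms vanishing on solutions, the cosymmetries of equation~\eqref{class} are exactly the functions~\eqref{lam} satisfying
\begin{equation}\label{cc}
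(\alpha\Phi)_t+\beta_t\xi u+(c_1\beta u+\chi_x)A+\chi_t+(h\chi_{xx})_t-k\chi_{xx}=0.
\end{equation}
Each of them is the characteristic of a conservation law with density $F$ and flux $G-\int\Theta\,{\rm d}x$.
There are no other local conservation laws.
\end{theorem}

It remains to solve~\eqref{cc}. Applying $\partial_u\partial_x^2$ gives $\chi_{xxx}=0$, and applying $\partial_x^2$ then gives $\chi_{txx}=0$.
So $\chi=\frac12c_3x^2+\chi^1(t)x+\chi^0(t)$ with a constant~$c_3$.
The coefficient of $x$ in~\eqref{cc} and the $u$-derivative of the other terms are
\begin{equation}\label{cs}
c_1\beta_tu+c_3A+\chi^1_t=0,\qquad (\alpha A)_t+c_0\beta_t+c_1\beta(uA)_u+\chi^1A_u=0.
\end{equation}
Once these equations hold, \eqref{cc} determines $\chi^0$ by a quadrature.
The integration constant corresponds to the characteristic $\lambda=1$.
Let $N$ denote the dimension of the space of conservation laws.

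{\it Case I.} Let $A_{uu}\equiv0$, which is class~\eqref{old}. We gauge $g=1$ by $\tilde t=\int g\,{\rm d}t$, so that $A=u+f(t)$.
Splitting~\eqref{cs} with respect to $u$ gives
\[
c_3=-c_1\beta_t,\quad \chi^1_t=c_1\beta_tf,\quad \alpha_t=-2c_1\beta,\quad \chi^1=c_1\beta f-\alpha f_t-c_0\beta_t.
\]
After eliminating $c_3$ and $\chi^1$, we find that $N-1$ is the dimension of the space of solutions $(\alpha,c_0,c_1)$ of
\begin{equation}\label{aff}
\alpha_t=-2c_1\beta,\quad \alpha k=-c_1\beta h,\quad c_1\beta_{tt}=0,\quad \alpha f_{tt}-3c_1\beta f_t+c_0\beta_{tt}=0.
\end{equation}

If $k\equiv0$, then $\beta=1/h$, $c_1=0$ and $\alpha$ is constant. Only the condition $\alpha f_{tt}+c_0(1/h)_{tt}=0$ remains.

Let $k\not\equiv0$. Solutions with $c_1=0$ have $\alpha=0$ and $c_0\beta_{tt}=0$.
If $c_1\ne0$, then $\beta_{tt}=0$ and $\alpha k$ vanishes nowhere.
The derivative of the second equation of~\eqref{aff} reduces to $\alpha k_t=0$, so $k$ is constant.
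For such $k$ the function $\alpha=-c_1\beta h/k$ satisfies the first two equations, and the last one becomes $hf_{tt}+3kf_t=0$.

\begin{theorem}\label{ThAff}
Consider an equation~\eqref{old} with $g=1$.

$(i)$ If $k\equiv0$, then $N=3-\dim\langle f_{tt},(1/h)_{tt}\rangle$, where the span is taken over $\mathbb R$.

$(ii)$ If $k\not\equiv0$, then $N=1$ for $\beta_{tt}\not\equiv0$.
For $\beta_{tt}\equiv0$ we have $N=3$ if $k$ is constant and $hf_{tt}+3kf_t\equiv0$, and $N=2$ otherwise.
\end{theorem}

\begin{remark}\label{R1}
The extensions listed in~\cite[Section~5]{VPS2015} correspond to $f_{tt}=0$ or $(1/h)_{tt}=0$.
The case where these two functions are nonzero and proportional is missing there.
For example, let $f=1/h$ with arbitrary $h$. Then $\lambda=hu_{tx}+\frac12u^2$ satisfies
\[
\lambda\Big(u_t+uu_x+\frac{u_x}h+hu_{txx}\Big)=D_t\Big(\frac{u^3}6+\frac{u_x^2}2\Big)+D_x\Big(\frac{\lambda^2}2+\frac{hu_t^2}2+\frac{u^3}{6h}\Big).
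\]
An example with $k\ne0$ and $N=3$ is $u_t+uu_x-\frac12u_{xx}-tu_{txx}=0$.
Its conserved densities are $u$, $u^2+tu_x^2$ and $x(u^2+tu_x^2)-\frac23tu^3$.
\end{remark}

Now let $A_{uu}\ne0$. The first equation of~\eqref{cs} means that $c_3=0$, $c_1\beta_t=0$ and $\chi^1$ is constant.

{\it Case II.} Let $A_{uu}\ne0$ and $k\ne0$.
If $c_1=0$, then $\alpha=0$ by~\eqref{lam}, and \eqref{cs} gives $\chi^1=0$ and $c_0\beta_t=0$.
Hence $N>1$ exactly when $\beta$ is constant, that is, when $h_t=2k$.
Then we can gauge $h=k=\varepsilon e^{2t}$ and take $\beta=1$, $\alpha=-c_1$. The constant $c_0$ is free.
A solution with $c_1=1$ exists if and only if $A_t=((u+\chi^1)A)_u$ for some~$\chi^1$, which can be set to zero by a shift of~$u$.
This gives rows~1 and~2 of Table~\ref{T2}.

{\it Case III.} Let $A_{uu}\ne0$ and $k\equiv0$. Then $c_1=0$, $\beta=1/h$, and the only condition is
\begin{equation}\label{k0}
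(\alpha A)_t+\chi^1A_u+c_0(1/h)_t=0.
\end{equation}
Let $d$ be the dimension of the space of pairs $(\alpha,\chi^1)$ occurring in its solutions.
Then $N=d+2$ for constant~$h$, and $N=d+1$ otherwise.
The $u$-derivative of~\eqref{k0} is $(\alpha A_u)_t+\chi^1A_{uu}=0$.
It shows that $\alpha\not\equiv0$ in each nonzero pair and that the pairs with $\chi^1=0$ are proportional. Hence $d\leqslant2$.

Under a change of~$t$, the function $\alpha$ transforms as the component of a vector field.
So for $d=1$ we can set $\alpha=1$ and $\chi^1=\delta\in\{0,1\}$, and integrate~\eqref{k0}.
The values $d=0$ and $d=1$ thus give rows~3--5.

For $d=2$ we can choose the basis pairs as $(1,0)$ and $(\alpha,-1)$.
Then $A_{tu}=0$ and $A_{uu}=\alpha_tA_u$, so $\alpha_t$ is a nonzero constant.
Modulo $G^\sim$ we have $A=e^u+f(t)$ and $\alpha=t$.
Equation~\eqref{k0} for the two pairs means that $f,tf\in\langle1,1/h\rangle$.
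If $f\equiv0$, we get rows~6 and~9.
Otherwise $\langle f,tf\rangle=\langle1,1/h\rangle$, so $1/f$ and $1/(fh)$ are linearly independent affine functions of~$t$.
Shifts of $t$ and $u$ and a scaling of $x$ lead to row~7 for constant $f$ and to row~8 for nonconstant~$f$.

\begin{theorem}\label{ThCL}
An equation~\eqref{class} with $A_{uu}\ne0$ has $N=1$ unless it is $G^\sim$-equivalent to an equation from Table~\ref{T2}.
In the entire class~\eqref{class} we have $N\leqslant4$, with equality exactly for the equations equivalent to $u_t+e^uu_x\pm u_{txx}=0$.
\end{theorem}

\begin{table}[ht]
\caption{\label{T2}Equations~\eqref{class} with $A_{uu}\neq0$ and $N>1$, modulo $G^\sim$.}
\begin{center}
\begin{tabular}{cccccl}
\br
no.&$A$&$h$&$k$&$N$&\hfil Characteristics besides $1$\\
\mr
1&$\forall$&$\varepsilon e^{2t}$&$\varepsilon e^{2t}$&2&$u$\\
2&$e^t\varphi(e^tu)$&$\varepsilon e^{2t}$&$\varepsilon e^{2t}$&3&$u,\ J-xu$\\
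3&$\forall$&$\varepsilon$&0&2&$u$\\
4&$\varphi(u-\delta t)+\kappa/h$&nonconstant&0&2&$J+\delta x-\kappa u/h$\\
5&$\varphi(u-\delta t)$&$\varepsilon$&0&3&$u,\ J+\delta x$\\
6&$e^u$&nonconstant&0&3&$J,\ tJ-x$\\
7&$e^u+\nu$&$\varepsilon/t$&0&3&$J,\ tJ-x-\nu tu$\\
8&$e^u+\nu/t$&$\varepsilon t/(1+\kappa t)$&0&3&$J-\nu(t^{-1}+\kappa)u,\ tJ-x$\\
9&$e^u$&$\varepsilon$&0&4&$u,\ J,\ tJ-x$\\
\br
\end{tabular}
\\[1ex]
\parbox{150mm}{The function $\varphi$ has nonzero first and second derivatives, $\varepsilon=\pm1$, $\delta\in\{0,1\}$, and $\kappa$, $\nu$ are constants with $\nu\ne0$. The summands $\chi^0(t)$, found from~\eqref{cc}, are omitted. Each row excludes the equations equivalent to those in rows with greater~$N$.}
\end{center}
\end{table}

\section{Conclusion}

The group classifications of~\cite{VPS2015,VPS2017} correspond, up to equivalence, to Cases~1--3 of Table~\ref{T1} with affine~$\varphi$ and to Case~4 with $n=1$.
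Theorems~\ref{ThLie} and~\ref{ThSym} extend them to an arbitrary nonlinearity $A(t,u)$ and to symmetries of arbitrary order.
Theorem~\ref{ThCos} contains the order bound announced in~\cite{VPS2015}.
Theorem~\ref{ThAff} corrects the list of conservation laws given there, solves the problem posed in~\cite{VPS2017}, and includes the theorem of~\cite{DT} as the case of constant $f$ and~$h$ with $k=0$.
For the constant-coefficient entries of the tables we claim no priority for the individual symmetries and conservation laws. Our contribution there is the proof of completeness.

The results also cover linear damping and forcing.
Indeed, the equation $L=l_1(t)u+l_0(t)$ is mapped into class~\eqref{class} by $u=U^1(t)\tilde u+U^0(t)$, where $U^1\ne0$, $U^1_t=l_1U^1$ and $U^0_t=l_1U^0+l_0$.
The finiteness of $N$ does not extend to arbitrary nonlinear sources.
For instance, the equation $u_t+uu_x+\frac12u^2-u_{txx}=0$ admits the characteristic $\psi(t)e^x$ for every function~$\psi$.

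\end{document}
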